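\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\dc}{\operatorname{dc}}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Out}{\operatorname{out}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\den}[1]{[\![#1]\!]}

\title{Linear Derivational Complexity and\\ the Tractability of Small Term Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The small term reachability problem asks whether a given term can be rewritten to a term of at most a given size. Baader and Giesl showed that it can be NP-complete even for length-reducing term rewriting systems. We determine which bounds on derivation lengths make the problem tractable for string rewriting. Our main result is a structure theorem: a string rewriting system without empty right-hand sides has linear derivational complexity if and only if each of its derivations becomes weight-reducing when its letters are labeled with weights from a fixed finite range. It follows that reachability and small term reachability are in LOGCFL, and hence in P, for \emph{every} string rewriting system with linear derivational complexity, however its termination is proved. The polynomial bound for small term reachability extends to term rewriting with at most one variable occurrence on each side of a rule. Linearity is the exact limit. Under the Exponential Time Hypothesis, tractability fails at derivational complexity $O(n\cdot g(n))$ for every computable, nondecreasing, unbounded $g$. At $O(n\log n)$ the problem can be NP-complete. Both lower bounds hold for confluent systems.
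\end{abstract}

\section{Introduction}

Rewriting is often used to make an object smaller. Motivated by the shortening of Description Logic proofs, Baader and Giesl~\cite{BG} introduced the \emph{small term reachability problem} for a fixed term rewriting system (TRS): does a given term $s$ rewrite to some term of size at most $n$? They determined its complexity for several reduction orders and observed that it is closely related to the \emph{derivational complexity} of the system, i.e., the maximal length of a derivation as a function of the size of its first term. They proposed to continue with further termination techniques, among them arctic matrix interpretations and match bounds. The only tractable class they found consists of the systems that are both length-reducing and confluent.

In this paper we ask what a bound on the derivational complexity implies \emph{by itself}. For arbitrary TRSs, even a linear bound does not give tractability, since the NP-hard system of~\cite{BG} is length-reducing. That system simulates a Turing machine with rules such as
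\[
q(a(x),f(y))\to a'(q'(x,y)),
\]
where the second argument holds a supply of fuel that moves with the head. In a string rewriting system (SRS), fuel lies at some place in the word, and moving it costs steps. One might still burn fuel in one place and use a few signals to license a long computation in another place. We show that this is impossible if the derivational complexity is linear, and that it becomes possible under any larger computable bound. Our contributions are as follows (see Table~\ref{tab}).

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
class of systems & derivational complexity & small term reachability & reference\\
\midrule
SRSs & $O(n)$ & LOGCFL-complete & Theorem~\ref{thm:logcfl}\\
thin TRSs & $O(n)$ & in P & Theorem~\ref{thm:thin}\\
SRSs & $O(n\cdot g(n))$, $g$ unbounded & not in P under ETH & Theorem~\ref{thm:eth}\\
SRSs & $O(n\log n)$ & NP-complete & Theorem~\ref{thm:np}\\
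\midrule
length-reducing TRSs & $O(n)$ & NP-complete & \cite{BG}\\
\bottomrule
\end{tabular}
\caption{Overview of the results. Upper bounds hold for every fixed system of the class, and lower bounds for some fixed system.}\label{tab}
\end{table}

\paragraph{1. The structure of SRSs with linear derivational complexity.}
The simplest way to prove a linear bound is to put weights on letters such that every step decreases the total weight. We show that this argument is complete if different occurrences of a letter may carry different weights from a fixed finite range (Theorem~\ref{thm:main}). The core of the proof is a local inequality: \emph{any} set of steps in \emph{any} derivation has size at most a constant times the number of letters that it receives from outside.

\paragraph{2. Reachability for SRSs with linear derivational complexity.}
For each such SRS, reachability and small term reachability are in LOGCFL, and for some they are LOGCFL-complete. No confluence is needed, and rules may increase the length. For strings, this covers match bounds~\cite{GHW}, arctic interpretations that orient all rules strictly~\cite{KW}, and any other technique that implies a linear bound.

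\paragraph{3. Small term reachability for thin TRSs.}
We call a TRS \emph{thin} if each side of each rule contains at most one variable occurrence. The signature is arbitrary. Small term reachability is in P for every thin TRS with linear derivational complexity. The system of~\cite{BG} shows that two occurrences already allow NP-hardness.

\paragraph{4. Small term reachability above linear derivational complexity.}
Under the Exponential Time Hypothesis (ETH), the polynomial upper bound does not survive any computable unbounded factor in the derivational complexity, however slowly it grows. A logarithmic factor suffices for NP-hardness.

\paragraph{Related work.}
The closest earlier result is due to Dahlhaus and Warmuth~\cite{DW}, who proved that growing context-sensitive languages are in LOGCFL. Read backwards, their grammars are length-reducing SRSs. Buntrock and Lory\'s~\cite{BL} extended this to weight-reducing systems. We use these results as a black box, and show that their syntactic hypothesis can be replaced by the bound on derivation lengths that it implies. It is essential that this bound holds for \emph{all} start words: Book~\cite{Book} showed that grammars that merely derive their terminal words in linear time can generate NP-complete languages. Match-bounded SRSs preserve regular languages~\cite{GHW}, but they do not even include the system $\{aa\to a\}$. The possible growth rates of derivational complexity for SRSs were studied by Kobayashi~\cite{Kob}.

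Our structure theorem is an analogue of Hennie's theorem~\cite{Hen} that a linear-time one-tape Turing machine visits each cell a bounded number of times. Guillon et al.~\cite{GPPP} used that theorem to make such machines weight-reducing. Our pumping lemma adapts Hennie's crossing sequences. The additional difficulty is that an SRS creates and deletes cells. Already for $\{aa\to a\}$, all letters of a word can be rewritten logarithmically often, so there is no constant bound on the number of visits. The heights in Section~\ref{sec:structure} are match heights in the sense of~\cite{GHW}, measured inside a part of a derivation, and our weights are credits in the sense of amortized analysis~\cite{Tar}.

\paragraph{Overview of the paper.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:problem} defines the decision problems and weighted derivations. The structure theorem is proved in Section~\ref{sec:structure}. Sections~\ref{sec:strings} and~\ref{sec:thin} derive the algorithms for SRSs and thin TRSs. Section~\ref{sec:lower} treats superlinear derivational complexity.

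\section{Preliminaries}\label{sec:prelim}

We use the standard notions of term rewriting~\cite{BN}. Signatures, alphabets, and sets of rules are finite. An SRS consists of rules $l\to r$, where $l,r$ are words and $l$ is nonempty. It is \emph{$\varepsilon$-free} if all right-hand sides are nonempty as well. Reading letters as unary function symbols turns an SRS into a thin TRS, and a word of length $n$ into a term of size $n+1$.

The \emph{derivational complexity} $\dc_R(n)$ is the maximal number of steps in a derivation from a word (or term) of size at most $n$. It is \emph{linear} if there is a $\rho\ge1$ with $\dc_R(n)\le\rho n$ for all $n$.

LOGCFL is the class of problems that are log-space reducible to a context-free language. It is contained in P. ETH~\cite{IP} states that, for some $\delta>0$, satisfiability of 3-CNF formulas with $k$ variables cannot be decided in time $2^{\delta k}$ times a polynomial.

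An SRS is \emph{weight-reducing} if its letters can be given positive integer weights such that each left-hand side has a larger total weight than the corresponding right-hand side. Reversing the rules of an $\varepsilon$-free such system gives a weight-increasing grammar. These grammars generate exactly the growing context-sensitive languages~\cite{BL}, which lie in LOGCFL~\cite{DW}. We use this in the following form.

\begin{thm}[\cite{DW,BL}]\label{thm:dw}
If $T$ is an $\varepsilon$-free weight-reducing SRS and $\#$ is a letter, then $\{w\mid w\to_T^*\#\}$ is in LOGCFL.
\end{thm}

\paragraph{Derivations as partial orders.}
Consider a derivation $w_0\to w_1\to\dots\to w_N$ of an $\varepsilon$-free SRS, with a specified rule and position for each step. We track individual \emph{occurrences} of letters. A step with the rule $l\to r$ consumes $|l|$ occurrences, its \emph{inputs}, and produces $|r|$ new ones, its \emph{outputs}. All other occurrences persist. An occurrence is \emph{alive at time $t$} if it belongs to $w_t$. For a set $S$ of steps, let
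\[
\In(S)=\{x\mid x\text{ is consumed by a step in $S$ and not produced by a step in $S$}\}.
\]

A step $c$ is a \emph{parent} of a step $d$ if some output of $c$ is an input of $d$. Let $\preceq$ be the reflexive and transitive closure of this relation. If $d$ directly follows $c$ and $c$ is not its parent, then $d$ takes place entirely to the left or to the right of the nonempty factor produced by $c$, so the two steps can be swapped. Hence the steps can be executed in any linear order extending $\preceq$, with the same inputs and outputs. We call this \emph{reordering} the derivation.

\begin{lem}\label{lem:alive}
Let $R$ be $\varepsilon$-free with $\dc_R(n)\le\rho n$. If all occurrences in $\In(S)$ are alive at a common time, then $|S|\le\rho\,|\In(S)|$.
\end{lem}

\begin{proof}
Let $t$ be this time. All steps of $S$ come after $t$, and each of their parents is in $S$ or has been executed by time $t$. Reorder the derivation such that $S$ is executed directly after time $t$. Deleting the letters of $w_t$ outside $\In(S)$ gives a derivation of length $|S|$ from a word of length $|\In(S)|$.
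\end{proof}

\section{Problem definition and weighted derivations}\label{sec:problem}

As in~\cite{BG}, the rewriting system is fixed and is not part of the input.

\begin{defi}
The \emph{small term reachability problem} for $R$ has as input a term (or word) $s$ and a number $n$. It asks whether $s\to_R^*t$ for some $t$ with $|t|\le n$. The \emph{reachability problem} for $R$ has as input $s$ and $t$, and asks whether $s\to_R^*t$.
\end{defi}

All our results hold for both unary and binary encoding of $n$. To apply Theorem~\ref{thm:dw}, we label letters with weights.

\begin{defi}
Let $R$ be an SRS and $K\ge1$. The SRS $R_K$ has a letter $a_j$ of weight $j$ for every letter $a$ of $R$ and $1\le j\le K$. Its rules are all labelings of rules of $R$ in which the left-hand side has a larger total weight than the right-hand side. A derivation of $R$ \emph{lifts} to $R_K$ if its occurrences can be labeled, with label $K$ on all occurrences in the first word, such that it becomes a derivation of $R_K$.
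\end{defi}

\begin{exa}
The system $R=\{aa\to aba\}$ is not weight-reducing. However, each $a$ of the start word is separated at most once from each of its two neighbors. Thus all derivations lift to $R_3$, using the rules $a_ia_j\to a_{i-1}b_1a_{j-1}$ for $i,j\in\{2,3\}$.
\end{exa}

The existence of lifts is a flow problem. We say that an $\varepsilon$-free SRS is \emph{locally linear} if there is a $K_0\in\N$ such that $|S|\le K_0\,|\In(S)|$ for every set $S$ of steps in every derivation.

\begin{lem}\label{lem:flow}
If $R$ is locally linear, then there is a $K$ such that every derivation lifts to $R_K$.
\end{lem}

\begin{proof}
Given a derivation with $N$ steps, form a network whose nodes are the steps, a source, and a sink. Each consumed occurrence gives an arc of capacity $K_0$ to its consumer. This arc starts at the producer, or at the source if there is none. Each step has an arc of capacity $1$ to the sink. A cut with the set $S$ of steps on the side of the sink has capacity $K_0|\In(S)|+N-|S|\ge N$. By the max-flow min-cut theorem, some integral flow $f$ saturates all arcs to the sink.

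Put $f(x)=0$ if $x$ is never consumed. For each step, the flow on its inputs exceeds the flow on its outputs by $1$. Let $m$ bound the lengths of all sides of rules, and label $x$ with $(m+1)f(x)+1$. A step with the rule $l\to r$ then decreases the weight by $m+1+|l|-|r|>0$. All labels are at most $K=(m+1)K_0+1$. Raising the labels in the first word to $K$ preserves the decrease.
\end{proof}

Local linearity is much stronger than Lemma~\ref{lem:alive}. The occurrences in $\In(S)$ may arrive one at a time, each in response to earlier outputs of $S$. If one applies Lemma~\ref{lem:alive} between consecutive arrivals, then each arrival could multiply the number of letters available to $S$ by a constant. This yields only an exponential bound.

\section{The structure of SRSs with linear derivational complexity}\label{sec:structure}

Throughout this section, $R$ is an $\varepsilon$-free SRS with $\dc_R(n)\le\rho n$, and $m$ bounds the lengths of all sides of its rules. We prove that $R$ is locally linear.

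The idea is as follows. Suppose that some sets of steps do much work on few inputs. We cut them into few large blocks in which most steps are close to the inputs of their block. We then follow many short parallel paths backwards through a fixed number of blocks. The strip between two paths that look alike can be pumped. This forces the strips to become wider as we go back, until there is no room left for them.

\paragraph{Blocks.}
A \emph{block} is a nonempty sequence of consecutive steps in which every step except the first has a parent in the sequence. After each step of a block $P$, the surviving outputs of $P$ form a factor of the current word, and the next step of $P$ overlaps this factor. By induction, $\In(P)$ is a factor of the word just before $P$, and $P$ replaces it by a factor $\Out(P)$. In particular, Lemma~\ref{lem:alive} gives
\begin{equation}\label{eq:block}
|P|\le\rho\,|\In(P)|.
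\end{equation}

\begin{lem}\label{lem:split}
Let $M\subseteq S$ be sets of steps such that each step in $S\setminus M$ has a parent and has all its parents in $S$. After reordering, $S$ is the union of $|M|$ disjoint blocks whose first steps are the elements of $M$.
\end{lem}

\begin{proof}
Number the steps in their original order. For a step $d$, let $r(d)$ be the largest number of a step $c\in M$ with $c\preceq d$, or $0$ if there is none. Sort all steps by $r$. Among steps with equal value, put those of $S$ first, and otherwise keep the original order.

This order extends $\preceq$. Indeed, if $c$ is a parent of $d$, then $r(c)\le r(d)$. If equality holds and $d\in S$, then $d\notin M$, and so $c\in S$.

For $d\in S\setminus M$, the value $r(d)$ is the maximum of the values of its parents. Thus $d$ has a parent in $S$ with the same value, and by induction $r$ is positive on $S$. Hence the steps of $S$ with a given value form a block that starts with the corresponding element of $M$.
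\end{proof}

A \emph{block system} is a derivation together with a nonempty set of disjoint blocks in it. We write $S$ for the union of the blocks, and $X$ for the disjoint union of the sets $\In(P)$ over all blocks $P$. We use four parameters:
\[
W=|S|,\qquad B=\text{the number of blocks},\qquad I=|\In(S)|,\qquad L=|X|.
\]
By~\eqref{eq:block}, we have $W/\rho\le L\le mW$. A sequence of block systems is \emph{critical} if $(B+I)/W$ tends to $0$. We say that a property holds \emph{eventually} if it holds in all but finitely many members of the sequence.

The \emph{height} of a step in a block $P$ is $1$ if the step has an input in $\In(P)$. Otherwise all its inputs are produced in $P$, and its height is $1$ plus the minimal height of its parents. A critical sequence is \emph{shallow} if for each $\delta>0$ there is an $H$ such that eventually at most $\delta W$ steps have height greater than $H$.

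\begin{lem}\label{lem:shallow}
If $R$ is not locally linear, then there is a shallow critical sequence.
\end{lem}

\begin{proof}
By assumption, there are nonempty sets $S$ for which $|\In(S)|/|S|$ is arbitrarily small. Apply Lemma~\ref{lem:split}, where $M$ consists of the steps with an input in $\In(S)$. This gives $B\le I$, so critical sequences exist.

Let $\lambda\le m$ be the supremum of $\limsup L/W$ over all critical sequences. For each $i\ge1$, choose a block system with $(B+I)/W<1/i$ and $L/W>\lambda-1/i$. These form a critical sequence in which $L/W$ tends to $\lambda$. We claim that it is shallow.

Otherwise, there are $\delta>0$ and a subsequence whose $k$-th member has more than $\delta W$ steps of height greater than $k$. In this member, choose $j\in\{1,\dots,k\}$ such that at most $W/k$ steps have height $j$. Let $D$ be the set of steps of height greater than $j$, so that $|D|>\delta W$. View each block as a derivation of its own, and split it by Lemma~\ref{lem:split}, where $M$ consists of its first step and its steps of height $j$. The new block system has the same $W$ and $I$, and it has $B'\le B+W/k$ blocks. So the new systems again form a critical sequence.

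We estimate their parameter $L'$. Heights continue to refer to the old blocks. Let $Q$ be a new block with first step $c$, and put $Q^\circ=(Q\cap D)\cup\{c\}$. A parent of a step in $D$ has height at least $j$. If it lies in $Q$, then it therefore belongs to $D$ or equals $c$. This shows $\In(Q^\circ)\subseteq\In(Q)$. By Lemma~\ref{lem:alive},
\[
|Q\cap D|\le\rho\,\bigl(m+|\{x\in\In(Q)\mid x\text{ is consumed by a step in }D\}|\bigr).
\]
No input of a step in $D$ belongs to the old set $X$, and the old set $X$ is contained in the new one. Summing over $Q$ gives
\[
L'\ge L+|D|/\rho-mB'.
\]
Thus $\limsup L'/W\ge\lambda+\delta/\rho$, which contradicts the definition of $\lambda$.
\end{proof}

\paragraph{Pumping between two paths.}
A \emph{path from time $t$ to time $t'$} is a sequence $x_0,c_1,x_1,\dots,c_k,x_k$ such that $x_{i-1}$ is an input and $x_i$ an output of the step $c_i$, the occurrence $x_0$ is alive at time $t$, and $x_k$ is alive at time $t'$. At each time from $t$ to $t'$, exactly one occurrence of the path is alive. The \emph{label} of the path lists, for each $i$, the rule of $c_i$ and the positions of $x_{i-1}$ and $x_i$ in the two sides of this rule. A path is determined by its first occurrence and its label.

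Let $\pi,\pi'$ be paths from $t$ to $t'$ without a common step, where $\pi$ starts strictly to the left of $\pi'$. Then it stays strictly to the left. At each time from $t$ to $t'$, their \emph{strip} is the factor from the occurrence of $\pi$ (included) to that of $\pi'$ (excluded).

\begin{lem}\label{lem:pump}
Suppose that such paths $\pi,\pi'$ have the same nonempty label, and that their strip has length $d$ at time $t$. Then at most $2m\rho d$ occurrences are produced between $t$ and $t'$ and belong to the strip at some time.
\end{lem}

\begin{proof}
Write $w_t=u\,a\,v\,a\,z$, where the two displayed letters $a$ are the first occurrences of the paths, so that $d=|av|$. Mark the current occurrence of each path. The marked letters divide the current word into three segments. A step between $t$ and $t'$ either takes place inside a segment or belongs to exactly one of the paths. In the second case, it replaces a marked letter, a suffix of the segment on its left, and a prefix of the segment on its right. The three replacements are determined by the label. Let each path have $k$ steps, and let $e$ steps take place inside the middle segment.

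For $p\ge1$, consider the word $u(av)^paz$, with $p+1$ marked letters and $p+2$ segments. We want each marked letter to undergo the $k$ steps given by the common label. We want each segment to go through the same history as the segment $u$, $v$, or $z$ of which it is a copy. This history is a linear order on the steps inside the segment and the steps of the adjacent marked letters.

Adjacent segments share the $k$ steps of one marked letter and order them in the same way. Other pairs of segments share no steps. Two linear orders that agree on their intersection have a common linear extension, so we can merge all these orders from left to right. The result is a derivation, since the applicability and the effect of a step depend only on the segments and the marked letter that it touches.

Consequently, $p(e+k)\le\rho(|uaz|+pd)$ for all $p$, and thus $e+k\le\rho d$. Each occurrence counted in the lemma is an output of one of the $e+2k$ steps on or between the paths.
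\end{proof}

\paragraph{Following paths through blocks.}
Consider a block system. For each step in a block $P$, fix a \emph{preferred input}. For a step of height $1$, this is an input in $\In(P)$. For any other step, it is an input produced by a parent of minimal height.

Starting at $y\in\Out(P)$, we can repeatedly go back to the producer and then to its preferred input, until we reach an occurrence $F(y)\in\In(P)$. This gives a path through $P$ from $F(y)$ to $y$. Its number of steps is the height of the producer of $y$. Two such paths with a common step have the same first occurrence, and two such paths without a common step keep their left-to-right order. Thus $F\colon\Out(P)\to\In(P)$ is weakly monotone.

Each $y\in X\setminus\In(S)$ belongs to $\Out(P)$ for a unique block $P$, so $F$ maps $X\setminus\In(S)$ to $X$. If $F^h(y)$ is defined in this way, let $\pi_h(y)$ be the concatenation of the $h$ paths that lead from $F^h(y)$ to $y$.

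\begin{lem}\label{lem:good}
Consider a shallow critical sequence. For all $h\ge0$ and $\delta>0$ there is an $H$ such that eventually, for all but at most $\delta W$ occurrences $y\in X$, the path $\pi_h(y)$ is defined and has at most $H$ steps.
\end{lem}

\begin{proof}
We use induction on $h$, where the case $h=0$ is trivial. Let $H$ be suitable for $h$ and $\delta/2$. At most $N=(H+1)m^H$ paths with at most $H$ steps start at any given occurrence. Since the sequence is shallow and $I/W$ tends to $0$, there is an $H'$ such that eventually at most $\delta W/(2N)$ elements of $X$ lie in $\In(S)$ or have a producer of height greater than $H'$. At most $\delta W/2$ paths $\pi_h(y)$ with at most $H$ steps start at these elements. Hence $H+H'$ is suitable for $h+1$ and $\delta$.
\end{proof}

We also need neighboring paths to pass through the same blocks. For $x\in\In(P)$, let $x^+$ be its right neighbor in $\In(P)$, if there is one. We call $x\in X$ \emph{regular} if $x^+$ exists and $x,x^+$ are also neighbors in $\Out(P')$ for some block $P'$. Otherwise, $x$ is \emph{singular}.

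\begin{lem}\label{lem:singular}
At most $3B+2I$ occurrences are singular.
\end{lem}

\begin{proof}
In $B$ cases, $x^+$ does not exist. In at most $2I$ cases, $x$ or $x^+$ belongs to $\In(S)$. In all other cases, both are produced by blocks. Since $R$ is $\varepsilon$-free, they are neighbors whenever both are alive. So $x$ is regular if both are produced by the same block. If they are produced by different blocks, let $P'$ be the later one. Then $x$ is the last letter of $\Out(P')$ or $x^+$ is its first letter, which gives at most $2B$ cases.
\end{proof}

\begin{lem}\label{lem:none}
There is no shallow critical sequence.
\end{lem}

\begin{proof}
Suppose that there is one. Put $C=2m\rho$ and fix an integer $h>3C^2$. By Lemma~\ref{lem:good} and $L\ge W/\rho$, there is an $H$ such that eventually at least $L/2$ occurrences $y\in X$ are \emph{good}, meaning that $\pi_h(y)$ is defined and has at most $H$ steps. The \emph{type} of a good occurrence is the list of the labels of the $h$ paths that make up $\pi_h(y)$. The number of types is bounded by a constant $T$ that depends only on $R$, $h$, and $H$.

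\emph{Shadows.} If $y,y'\in\In(P)$ and $y$ is not to the right of $y'$, let $[y,y')$ be the set of occurrences from $y$ (included) to $y'$ (excluded). Define
\[
\sh(x)=[F(x),F(x^+))\ \text{ if $x$ is regular},\qquad \sh(x)=\emptyset\ \text{ if $x$ is singular},
\]
and extend $\sh$ to subsets of $X$ by taking unions. Since $F$ is monotone, distinct occurrences have disjoint shadows. The same then holds for every iterate $\sh^j$.

Call $x\in X$ a \emph{barrier} if $\sh^j(\{x\})$ contains a singular occurrence for some $0\le j<h$. By disjointness and Lemma~\ref{lem:singular}, there are at most $\beta=h(3B+2I)$ barriers. A \emph{run} is a maximal nonempty factor of some $\In(P)$ that contains no barrier. As the last letter of $\In(P)$ is a barrier, there are at most $\beta$ runs.

\emph{Choosing pairs.} In each run, take the leftmost good occurrence $y$ and the rightmost good occurrence $y'$ of the same type. Repeat this with the part of the run to the right of $y'$, as long as good occurrences remain. This gives at most $T$ pairs per run. Discard the pairs with $y=y'$, and let $U$ be the disjoint union of the remaining intervals $[y,y')$. Every good occurrence outside $U$ is a barrier or one of the chosen $y'$. Since $\beta/L$ tends to $0$, eventually
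\begin{equation}\label{eq:U}
|U|\ge L/2-(T+1)\beta\ge L/3.
\end{equation}
We fix a member of the sequence in which this holds.

\emph{The strip of a pair.} Consider a remaining pair $y,y'$. First, $F^j(y)\ne F^j(y')$ for $0\le j\le h$. Otherwise $\pi_j(y)$ and $\pi_j(y')$ would have the same first occurrence and the same label, which implies $y=y'$.

Next, we show by induction that
\[
J_j:=\sh^j([y,y'))=[F^j(y),F^j(y'))\qquad(0\le j\le h).
\]
Assume this for some $j<h$. Since $[y,y')$ contains no barrier, all elements of the nonempty interval $J_j$ are regular. Therefore $F^j(y),\dots,F^j(y')$ is a factor of $\Out(P_{j+1})$ for a single block $P_{j+1}$. The shadows of the elements of $J_j$ are consecutive intervals in $\In(P_{j+1})$, and their union is $[F^{j+1}(y),F^{j+1}(y'))$, as claimed.

Let $1\le j\le h$. Both $\pi_j(y)$ and $\pi_j(y')$ pass through the distinct blocks $P_j,\dots,P_1$. Thus they are paths from the time just before $P_j$ to the time just after $P_1$. They have the same label. They have no common step, since a common step in $P_i$ would imply $F^i(y)=F^i(y')$. Their strip is initially $J_j$. For $i<j$, the occurrences in $J_i$ are produced by $P_{i+1}$ and belong to the strip just after that block. Lemma~\ref{lem:pump} now gives
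\[
|J_0|+\dots+|J_{j-1}|\le C\,|J_j|.
\]

\emph{Counting.} Put $\ell_j=|\sh^j(U)|\le L$. As shadows are disjoint, summing over all pairs gives
\[
\ell_0+\dots+\ell_{j-1}\le C\,\ell_j\qquad(1\le j\le h).
\]
In particular, $\ell_j\ge\ell_0/C$ for all $j\le h$. Using this in the inequality for $j=h$, together with~\eqref{eq:U}, we obtain $hL/(3C)\le C\ell_h\le CL$. This contradicts $h>3C^2$.
\end{proof}

Combining these lemmas, we obtain our main result.

\begin{thm}\label{thm:main}
For an $\varepsilon$-free SRS $R$, the following are equivalent.
\begin{enumerate}
\item $R$ has linear derivational complexity.
\item There is a $K_0$ such that $|S|\le K_0\,|\In(S)|$ for every set $S$ of steps in every derivation.
\item There is a $K$ such that every derivation of $R$ lifts to the weight-reducing system $R_K$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemmas~\ref{lem:shallow} and~\ref{lem:none} show that (1) implies (2). Lemma~\ref{lem:flow} shows that (2) implies (3). Finally, (3) gives $\dc_R(n)\le Kn$.
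\end{proof}

\section{Reachability for SRSs with linear derivational complexity}\label{sec:strings}

We start with the \emph{upper bound}. For use in the next section, we allow a fixed cost $\kappa(a)\in\N\cup\{\infty\}$ for each letter $a$. The cost of a word is the sum of the costs of its letters.

\begin{lem}\label{lem:upper}
Let $R$ be an SRS with linear derivational complexity. Reachability for $R$ is in LOGCFL. So is the problem of deciding, given $u$ and $n$, whether $u$ rewrites to a word of cost at most $n$.
\end{lem}

\begin{proof}
We first make $R$ $\varepsilon$-free. Add a letter $\triangleleft$ of cost $0$, and replace each rule $l\to\varepsilon$ by the rules $la\to a$ for all letters $a$, including $\triangleleft$. Then $u$ rewrites to $v$ in the old system iff $u\triangleleft$ rewrites to $v\triangleleft$ in the new one. Every new step is also a step with an old rule, so the derivational complexity stays linear.

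Now take $K$ from Theorem~\ref{thm:main}, and let $\hat u$ be $u$ with all letters labeled $K$. Then $u\to_R^*v$ iff $\hat u$ rewrites with $R_K$ to some labeling of $v$. We extend $R_K$ in two ways, using new letters of weight $1$.

For reachability, add the rules $a_j\,\#\,\bar a\to\#$. For $v=b^{(1)}\cdots b^{(k)}$, ask whether $\hat u\,\#\,\bar b^{(k)}\cdots\bar b^{(1)}$ rewrites to $\#$.

For the cost problem, add instead $\#\,{\bullet}\to\#$ and the rules $a_j\,\#\,{\bullet}^{\kappa(a)}\to\#$ for $\kappa(a)<\infty$. Ask whether $\hat u\,\#\,{\bullet}^n$ rewrites to $\#$. Since reachable words have length at most $K|u|$, we can first cap $n$ at a constant multiple of $|u|$.

In both cases, steps with the added rules can be postponed until all steps with $R_K$ are done. Hence these are correct log-space reductions, and Theorem~\ref{thm:dw} applies.
\end{proof}

To obtain \emph{lower bounds} for confluent systems, we use a device of Baader and Giesl~\cite{BG}: all words get a common normal form that is slightly too large.

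\begin{lem}\label{lem:confluent}
Let $R$ be an $\varepsilon$-free SRS without length-increasing rules. There is a confluent SRS $R'$ with $\dc_{R'}(n)\le\dc_R(n)+3n$ such that each word over the alphabet of $R$ reaches the same words of length $1$ in both systems.
\end{lem}

\begin{proof}
Add a letter $z$, the rule $zzz\to zz$, and the rules $a\to zz$ for all old letters $a$. Every nonempty word other than $z$ rewrites to $zz$, and no step produces the word $z$. This gives confluence. After the first new step, the word always contains $zz$. Omitting the new steps from a derivation leaves the old ones applicable. Finally, the number of old letters never increases, so there are at most $n$ steps $a\to zz$ and at most $2n$ steps $zzz\to zz$.
\end{proof}

\begin{thm}\label{thm:logcfl}
Reachability and small term reachability are in LOGCFL for every SRS with linear derivational complexity. There is a confluent such SRS for which both are LOGCFL-complete.
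\end{thm}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:upper}. For hardness, take a grammar in Chomsky normal form, with start symbol $A$, for the nonempty words of Greibach's hardest context-free language~\cite{Gre}. Reverse its productions and add the rule $\triangleright A\,\triangleleft\to\#$. Each step removes a terminal letter or shortens the word, so derivations have length at most $2n$. A word $w$ is in the language iff $\triangleright w\,\triangleleft$ reaches a word of length $1$, which is then $\#$. Now apply Lemma~\ref{lem:confluent}.
\end{proof}

\section{Thin term rewriting systems}\label{sec:thin}

Let $R$ be a thin TRS with linear derivational complexity. A rule of $R$ can match a function symbol only if all but at most one of its arguments belong to a fixed finite set. This lets us reduce rewriting in a term to rewriting along its branches.

We add three fresh constants. One replaces all variables in the input term, and the others are called $\dagger$ and $\bot$. Since $R$ is left-linear, fresh constants behave like variables, and the derivational complexity is unchanged. Let $G$ be the least set of ground terms that contains all constants and all ground subterms of rules, and is closed under subterms and rewriting. It is finite, because the union of $\to_R$ and the proper subterm relation is terminating and finitely branching.

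We use two kinds of letters. A \emph{link} is a context $f(g_1,\dots,\square,\dots,g_k)$ with all $g_i\in G$. An \emph{end} is an element of $G$. A word $u$ of links denotes a context $\den{u}$ by nesting. A \emph{spine word} $w$ consists of links followed by one end, and denotes a ground term $\den{w}$. Let $D$ be $1$ plus the maximal size of a side of a rule. The SRS $R^{\mathrm{sp}}$ has the following rules:
\begin{itemize}
\item[(a)] $u\to v$ for words of links of length at most $D$ with $\den{u}[x]\to_R\den{v}[x]$, where $x$ is a variable;
\item[(b)] $u\to v$ for spine words of length at most $D$ with $\den{u}\to_R\den{v}$;
\item[(c)] $g\to\dagger$ for ends $g\ne\dagger$, and $a\,\dagger\to\dagger$ for links $a$.
\end{itemize}
The rules (c) discard a subterm that is going to be erased. A \emph{filling} of a term is obtained by replacing occurrences of $\dagger$ by arbitrary terms.

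\begin{lem}\label{lem:spine}
Let $w$ be a spine word.
\begin{enumerate}
\item If $\den{w}\to_R^*t$, then $w$ rewrites with $R^{\mathrm{sp}}$ to a spine word that denotes $t$.
\item If $w$ rewrites with $R^{\mathrm{sp}}$ to $w'$ using $k$ steps of kind (a) or (b), then every filling of $\den{w}$ rewrites with $R$ in $k$ steps to a filling of $\den{w'}$.
\item $R^{\mathrm{sp}}$ has linear derivational complexity.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), consider one step with a rule $l\to r$. A step inside the end, or inside a ground argument of a link, changes a single letter, since $G$ is closed under rewriting. Otherwise, the root of the redex is the root of a link. We follow $l$ along the remaining letters of $w$.

Suppose that we reach the variable $x$ of $l$ after a word $u$ of links, so that $l=\den{u}[x]$. If $x$ occurs in $r$, then $r=\den{v}[x]$ for a word $v$ of links, and we use (a). If not, then $r\in G$. We reduce the part of $w$ after $u$ to $\dagger$ by (c), and use the rule $u\,\dagger\to r$ of kind (b).

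If we do not reach a variable of $l$, then the redex is denoted by a suffix of $w$ of length at most $D$. The variable of $l$, if any, is bound to an element of $G$. So the result of the step is also denoted by a spine word of length at most $D$, and we use (b).

For (2), steps of kinds (a) and (b) are steps of $R$ on the denoted term. They can be performed on any filling, since $R$ is left-linear and does not contain $\dagger$. After a step of kind (c), a filling of the old term is a filling of the new one.

For (3), cut a word after each end. The pieces are rewritten independently, and the last piece can be completed to a spine word. So it suffices to consider spine words $w$. By (2), there are $O(|\den{w}|)=O(|w|)$ steps of kinds (a) and (b). Thus only $O(|w|)$ occurrences of letters other than $\dagger$ ever exist, and each step of kind (c) consumes one of them.
\end{proof}

Let $s$ be the input term. For a position $p$ of $s$, let $G(p)$ be the set of elements of $G$ reachable from $s|_p$, and let $\mu(p)$ be the minimal size of a term reachable from $s|_p$. For a position $q$ at or below $p$, let $\mathcal{L}(p,q)$ consist of the following words of links. They describe the branch from $p$ down to $q$, excluding $q$, where each argument at a position $p'$ beside the branch is replaced by an element of $G(p')$.

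\begin{lem}\label{lem:branch}
We have $s|_p\to_R^*t$ iff there are a position $q$ at or below $p$ and a word $u\in\mathcal{L}(p,q)$ such that
\begin{enumerate}
\item $q$ is a leaf and $\den{u}[s|_q]\to_R^*t$, or
\item $\den{u}[\bot]\to_R^*t'$, and $t$ results from $t'$ by replacing $\bot$, if it occurs, by a term obtained from $s|_q$ through steps strictly below the root.
\end{enumerate}
\end{lem}

\begin{proof}
Both conditions clearly imply $s|_p\to_R^*t$. Conversely, consider such a derivation. Since rules do not duplicate subterms, each symbol of $s|_p$ persists in a single copy until it is erased or \emph{matched} by a function symbol of a left-hand side.

Start at $p$. If the symbol at the current position is a constant or is never matched, stop and call this position $q$. Otherwise, consider the first step that matches it. At that moment, all but at most one of its arguments are ground subterms of the left-hand side, and so they belong to $G$. Descend into the exceptional argument, or into any argument if there is no exception.

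Until that first match, the other arguments have been changed only by steps inside them, and no other step has inspected them. These inner steps can therefore be moved to the front. Doing this along the whole branch gives $s|_p\to_R^*\den{u}[s|_q]\to_R^*t$ with $u\in\mathcal{L}(p,q)$. If $q$ is a leaf, we have (1). Otherwise, the symbol at $q$ is never matched. Then the steps below it are independent of all other steps, and we have (2).
\end{proof}

\begin{thm}\label{thm:thin}
Small term reachability is in P for every thin TRS with linear derivational complexity.
\end{thm}

\begin{proof}
We compute $G(p)$ and $\mu(p)$ bottom-up. For a position $q$ with a symbol $f$ of arity $k$, put
\[
E(q)=\{f(g_1,\dots,g_k)\in G\mid g_i\in G(qi)\text{ for all }i\},\qquad \nu(q)=1+\sum_{i=1}^k\mu(qi).
\]
When we treat $p$, these values and the sets $\mathcal{L}(p,q)$ are known for all $q$ at or below $p$. Give a letter cost $\infty$ if it contains $\dagger$. Otherwise, its cost is its number of symbols other than $\bot$ and $\square$.

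Let $\mathcal{A}_q$ be the set of words reachable with $R^{\mathrm{sp}}$ from $\mathcal{L}(p,q)\cdot(E(q)\cup\{\dagger\})$, and $\mathcal{B}_q$ the set of words reachable from $\mathcal{L}(p,q)\cdot\bot$. We claim that
\begin{align*}
G(p)&=\{g\in G\mid g\text{ does not contain $\dagger$ and is denoted by a word in some }\mathcal{A}_q\},\\
\mu(p)&=\min_q\ \min\Bigl(\min_{w\in\mathcal{A}_q}\kappa(w),\ \ \nu(q)+\min_{w\in\mathcal{B}_q}\kappa(w)\Bigr).
\end{align*}
By Lemma~\ref{lem:spine}(2), each term in the first right-hand side is reachable from $s|_p$. Likewise, each finite value in the second is at least the size of some reachable term, since $\bot$ is never duplicated.

For the converse, use Lemmas~\ref{lem:branch} and~\ref{lem:spine}(1). Case (1) of Lemma~\ref{lem:branch} is covered by $\mathcal{A}_q$. So is case (2) if $\bot$ does not occur in $t'$, by taking the end $\dagger$. If $\bot$ occurs in $t'$, then $\mathcal{B}_q$ yields a value of at most $|t|$. If moreover $t\in G$, then the term substituted for $\bot$ is in $E(q)$, so $t$ is also denoted by a word in $\mathcal{A}_q$. This proves the claim.

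Each of the sets of start words is a product of sets of letters. For each nonempty set $A$ of letters, add a new letter $\langle A\rangle$ of cost $\infty$, with rules $\langle A\rangle\to a$ for $a\in A$. The derivational complexity stays linear, since the new steps can be moved to the front. Each nonempty product is now represented by a single word. As only finitely many spine words denote elements of $G$, both formulas can be evaluated by polynomially many applications of Lemma~\ref{lem:upper}.
\end{proof}

\section{SRSs with superlinear derivational complexity}\label{sec:lower}

We now show that the linear bound cannot be relaxed. The main task is to bound the derivations from \emph{all} words, including those that do not encode an intended input.

\paragraph{Machines.}
We describe our SRSs as nondeterministic one-tape machines that can delete cells. Following Huet and Lankford~\cite{HL}, we use separate copies of the tape alphabet to the left and to the right of the head. Rules have the form $uqv\to u'q'v'$, with states $q,q'$, words $u,u'$ of left letters, and words $v,v'$ of right letters. No rule increases the length. In an arbitrary word, the maximal factors consisting of left letters, one state, and right letters are rewritten independently, and all other letters are inert. Suppose that the machine stops within $O(n\cdot g(n))$ steps from every configuration of length $n$, where $g$ is nondecreasing. Then the SRS has derivational complexity $O(n\cdot g(n))$.

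The intended tape contents are
\[
\vdash x\ \$\ y_1\,;\,y_2\,;\,\cdots\,y_r\,;
\]
and the head rests at $\$$ between operations. In a \emph{pass} over $x$ or $y_1$, the head walks to the next delimiter and back. While moving right, it applies a nondeterministic finite transducer that never writes more than it has read and that reports its final state. The machine gets stuck if the transducer does, or if it meets an unexpected letter. A pass takes $O(|x|+1)$ or $O(|y_1|+1)$ steps, respectively. The machine can also \emph{discard} $y_1$ and its delimiter, after which the next word becomes $y_1$. If $x$ is empty, it may \emph{accept} by erasing the tape. An intended configuration reaches a word of length $1$ iff the machine can accept.

From an arbitrary configuration of length $n$, the machine stops or completes its current operation within $O(n)$ steps. From then on, it always returns to the same letter $\$$, and $x$ and $y_1$ refer to the words next to this letter.

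We use two basic passes. \emph{Halving} turns $a_1a_1a_2a_2\cdots a_ka_k$ into $a_1a_2\cdots a_k$ and gets stuck on other words. It also gets stuck on an empty $y_1$.

\emph{Evaluation} acts on a CNF formula $\varphi$ with $k$ variables. We encode a clause as a word $(e_1\cdots e_k)$, including the parentheses. The letter $e_i$ records the parity of $i$ and whether the $i$-th variable occurs positively, negatively, or not at all; tautological clauses are omitted. Let $x_\varphi$ be the concatenation of the encoded clauses, and let $x_\varphi^{(r)}$ result from repeating each letter $2^r$ times. An evaluation pass guesses a truth value. It deletes each clause whose first entry is satisfied by this value, and it deletes the first entry, if any, of each other clause. Here, an entry is a maximal run of equal letters between the parentheses. The transducer guesses at the start of a clause which case applies, and checks the guess later.

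Halving does not change the encoded formula. So a sequence of evaluations and halvings can make $x_\varphi^{(r)}$ empty only if $\varphi$ is satisfiable, and in this case $k$ evaluations suffice.

\paragraph{A logarithmic factor.}
Our first machine measures $x$ and burns a corresponding amount of fuel before each evaluation.

\begin{thm}\label{thm:np}
There is a confluent SRS with derivational complexity $O(n\log n)$ whose small term reachability problem is NP-complete.
\end{thm}

\begin{proof}
The machine repeats the following round, and may accept between rounds.
\begin{enumerate}
\item Remove all marks from $x$.
\item Mark the first, third, fifth, \dots\ unmarked letter of $x$, and halve $y_1$. Repeat this while unmarked letters remain.
\item Discard $y_1$, remove the marks, and perform one evaluation.
\end{enumerate}
Consider any configuration of length $n$. Each iteration of (2) at least halves the number of unmarked letters. So any round, complete or not, takes $O(n\log n)$ steps. In a complete round with nonempty $x$, there are exactly $\lfloor\log_2|x|\rfloor+1$ iterations. All halvings succeed, and thus $|y_1|>|x|$ at the start of the round. This inequality also holds for empty $x$. A complete round therefore takes $O(|y_1|\log n)$ steps. Different rounds use disjoint words $y_1$, and only the first and the last round can be incomplete. The total is $O(n\log n)$.

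Given $\varphi$ with $k$ variables, take $x=x_\varphi$ and $k$ words $y_i=1^{2^t}$, where $t=\lfloor\log_2|x_\varphi|\rfloor+1$. This configuration has polynomial size, and it reaches a word of length $1$ iff $\varphi$ is satisfiable. Lemma~\ref{lem:confluent} makes the system confluent. Membership in NP follows by guessing a derivation.
\end{proof}

\paragraph{An arbitrary unbounded factor.}
Our second machine halves $x$ from time to time, and a slow clock limits the number of evaluations between two halvings. Let $g\colon\N\to\N\setminus\{0\}$ be computable, nondecreasing, and unbounded.

\begin{lem}\label{lem:clock}
There is a deterministic counter machine $\mathcal{C}$ with a special instruction \emph{tick} that ticks infinitely often from its initial configuration, but at most $g(n)+1$ times in $n$ steps from any configuration.
\end{lem}

\begin{proof}
The machine repeats the following loop. It ticks, increments a counter $z$, and clears all other counters. It then computes the least $N$ with $g(N)\ge z$, preserving the value of $z$, and performs $N$ idle steps. From any configuration, the value of $z$ used between the $i$-th and the $(i+1)$-st tick is at least $i$. If both ticks occur within $n$ steps, then $N\le n$, and so $g(n)\ge i$.
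\end{proof}

\begin{lem}\label{lem:eth}
There is a confluent SRS with derivational complexity $O(n\cdot g(n))$ whose small term reachability problem is not in P, unless ETH fails.
\end{lem}

\begin{proof}
We store the counters of $\mathcal{C}$ in $y_1$, as a nonempty sequence of \emph{cells}. A cell is a nonempty run of one color, followed by a nonempty run of a separator letter. The colors are the names of the counters and a color \emph{free}. The value of a counter is the number of cells of its color. One pass checks this format and executes an instruction of $\mathcal{C}$. An increment recolors the first free cell, and gets stuck if there is none. A decrement frees the first cell of the given color, or reports that the counter is zero. A successful halving of $y_1$ preserves the counter values.

The machine works in \emph{periods}. During a period, it simulates $\mathcal{C}$ and halves $y_1$ after each instruction. At each tick, it may perform one evaluation of $x$. Between instructions, it may accept if $x$ is empty, or it may end the period. To end the period, it halves $x$, discards $y_1$, and resets $\mathcal{C}$ to its initial instruction.

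Consider any configuration of length $n$. There are at most $n+1$ periods. In each period, the passes over $y_1$ take $O(|y_1|+1)$ steps in total, and they simulate at most $n$ instructions. By Lemma~\ref{lem:clock}, the period contains $O(g(n))$ passes over $x$. Since $x$ is halved between periods, its lengths at the starts of the periods sum to at most $2n$. Hence the machine stops after $O(n\cdot g(n))$ steps. We make the system confluent by Lemma~\ref{lem:confluent}.

Suppose that its small term reachability problem can be solved in time $O(N^c)$ on inputs of size $N$. Fix any $q\ge1$. There is a fixed word $y$ on which the simulation of $\mathcal{C}$ makes $q$ ticks: take sufficiently many free cells whose runs have length $2^t$, for sufficiently large $t$. Given $\varphi$ with $k$ variables, put $r=\lceil k/q\rceil$, take $x=x_\varphi^{(r)}$, and supply $r$ copies of $y$. The machine can then perform $k$ evaluations. So this configuration reaches a word of length $1$ iff $\varphi$ is satisfiable.

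Its size is $2^{k/q}$ times a polynomial in the size of $\varphi$. Thus satisfiability can be decided in time $2^{ck/q}$ times a polynomial. The system and the exponent $c$ do not depend on $q$, so ETH fails.
\end{proof}

Together with Theorem~\ref{thm:logcfl}, this determines which bounds guarantee tractability.

\begin{thm}\label{thm:eth}
Assume ETH, and let $g\colon\N\to\N\setminus\{0\}$ be computable and nondecreasing. Small term reachability is in P for all SRSs with derivational complexity $O(n\cdot g(n))$ if and only if $g$ is bounded. The same holds if only confluent SRSs are considered.
\end{thm}

The lower bounds of this section also hold for reachability, since the only reachable word of length $1$ is the accepting state.

\section{Conclusion}

For string rewriting, a linear bound on the length of all derivations always has a local explanation: each step can be paid for with bounded weights carried by the letters that it consumes. As a result, small term reachability is tractable for SRSs and thin TRSs with linear derivational complexity, independently of confluence and of the termination proof. Under ETH, neither a larger computable bound nor a second variable occurrence can be allowed.

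Several questions remain open. The proof of Theorem~\ref{thm:main} uses a limit argument and gives no explicit bound on $K$ in terms of $R$ and $\rho$. Such a bound would be needed to treat the system as part of the input. Moreover, the weights in a lift may depend on the entire derivation, and we do not know whether they can always be chosen step by step by a fixed local rule. Finally, our results do not determine where between $n$ and $n\log n$ NP-hardness first becomes possible.

\end{document}
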